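# A short proof of the Badiale–Guida–Rolando compactness theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badiale, Guida and Rolando proved a criterion for the compact embedding of a weighted radial Sobolev space into $L^{q_1}_K+L^{q_2}_K$, and four theorems giving explicit ranges of exponents. We derive all four range theorems from one pointwise inequality, and we give a short direct proof of the criterion, including its converse. The only Sobolev-type inequality we quote is Hardy's. The argument also gives an endpoint exponent and the optimal rate of decay.

## 1. Known results and what is new

Let $1<p<N$ and write $r=|x|$. Let $V:(0,\infty)\to[0,\infty]$ be measurable and integrable on some interval. Let $K:(0,\infty)\to(0,\infty)$ be locally integrable. Put

$$
\|u\|^p=\int_{\mathbb R^N}\big(|\nabla u|^p+V(r)|u|^p\big)\,dx,
\qquad W=\{u\in D^{1,p}(\mathbb R^N):\|u\|<\infty\}.
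$$

Let $W_{\rm rad}$ be the radial subspace of $W$, and let $\mathcal B$ be its closed unit ball. Put $d\mu=K(r)\,dx$. For $q_1,q_2>1$, let $X=L^{q_1}(\mu)+L^{q_2}(\mu)$ be the Banach space with norm

$$
\|v\|_X=\inf_{v=v_1+v_2}\max\{\|v_1\|_{L^{q_1}(\mu)},\|v_2\|_{L^{q_2}(\mu)}\}.
$$

We treat the two ends $e\in\{0,\infty\}$ together. Set $E_0(R)=B_R$, $E_\infty(R)=\mathbb R^N\setminus B_R$, and

$$
\mathcal S_e(q,R)=\sup_{u\in\mathcal B}\int_{E_e(R)}|u|^q\,d\mu,
\qquad
\mathcal R_e(q,R)=\sup_{\substack{u\in\mathcal B\\ h\in W,\ \|h\|\le1}}\int_{E_e(R)}|u|^{q-1}|h|\,d\mu .
$$

Clearly $\mathcal S_e\le\mathcal R_e$. The function $h$ need not be radial.

### The theorems of Badiale, Guida and Rolando

The main results of [1] are the following two statements.

**Theorem A** ([1, Theorem 2.1]). *Let $q_1,q_2>1$.*

*(i) If $\mathcal S_0(q_1,R_1)$ and $\mathcal S_\infty(q_2,R_2)$ are finite for some $R_1,R_2>0$, then $W_{\rm rad}$ embeds continuously into $X$.*

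*(ii) If $\lim_{R\to0}\mathcal S_0(q_1,R)=\lim_{R\to\infty}\mathcal S_\infty(q_2,R)=0$, then the embedding is compact.*

*(iii) If $\mu(B_1)<\infty$ and $q_1\le q_2$, then the converses of (i) and (ii) hold.*

The explicit ranges involve two hypotheses, each meant for almost every $r$ near $e$:

$$
V(r)<\infty\quad\text{and}\quad K(r)\le\Lambda r^\alpha V(r)^\beta, \tag{1}
$$

$$
V(r)\ge\lambda r^{-\gamma}. \tag{2}
$$

Here $\Lambda,\lambda>0$, $\alpha,\gamma\in\mathbb R$, $0\le\beta\le1$, and $V^0=1$. Put $\hat\gamma=\frac{p(N-1)}{p-1}>N$. When the denominators are nonzero, put

$$
q^*=p\,\frac{\alpha-p\beta+N}{N-p},\qquad
q_*=p\,\frac{\alpha-\gamma\beta+N}{N-\gamma},\qquad
q_{**}=p\,\frac{p\alpha+(1-p\beta)\gamma+p(N-1)}{p(N-1)-\gamma(p-1)} .
$$

**Theorem B** ([1, Theorems 2.2, 2.3, 2.5, 2.7]). *Assume (1) near $e$, and let $q>\max\{1,p\beta\}$. Then $\mathcal R_e(q,R)\to0$ as $R\to e$ in each of the following cases.*

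*(a) $e=0$ and $q<q^*$.*

*(b) $e=\infty$ and $q>q^*$.*

*(c) $e=\infty$, (2) holds with $\gamma\le p$, and $q>\max\{q_*,q_{**}\}$.*

*(d) $e=0$, (2) holds with $\gamma\ge p$, and both conditions in the relevant row below hold.*

| Range of $\gamma$ | First condition | Second condition |
|---|---|---|
| $p\le\gamma<N$ | $q<q_*$ | $q<q_{**}$ |
| $\gamma=N$ | $\alpha>-(1-\beta)N$ | $q<q_{**}$ |
| $N<\gamma<\hat\gamma$ | $q>q_*$ | $q<q_{**}$ |
| $\gamma=\hat\gamma$ | $q>q_*$ | $\alpha>-(1-\beta)\gamma$ |
| $\gamma>\hat\gamma$ | $q>q_*$ | $q>q_{**}$ |

The table describes the region $\mathcal A_{\beta,\gamma}$ of [1]. The hypothesis $\alpha>\alpha^*(\beta)$ in [1, Theorem 2.2] says only that the range in (a) is nonempty. The existence theorems of [1, Section 4] are variational applications of Theorems A and B, and we do not revisit them.

### Previous proofs

Compactness through radial decay goes back to Strauss [10]. Potentials with power bounds were treated by Su, Wang and Willem [8] for $q>p$, and by Su and Tian [9] for $q<p$. Theorems A and B were proved for $p=2$ in [3]. For general $p$, the proofs are omitted from [1] because of their length. They occupy the separate paper [2], which includes an appendix of computations.

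The later papers [4, 5, 6] adapt that method to other operators, obtaining analogues of A(i), A(ii), B(a) and B(b). Its key lemma uses iterated Hölder and Sobolev inequalities in five cases for $\beta$. This produces three different bounds, each of which must then be analysed at each end; see, for example, [6, Section 4]. The criterion is obtained from an interpolation estimate on annuli, Rellich's theorem, and results on sum spaces from [7]. I know of no simpler earlier proof of Theorems A and B.

General criteria for one-dimensional inequalities with three weights are also known [11, 12]. We do not use them.

### What is new

The main contribution is the proof. We replace the case analysis by one estimate.

Call $\gamma$ *admissible at $e$* if either $\gamma=p$, or both (2) and $r^{\gamma/p}\le r$ hold near $e$. The last inequality means $\gamma\ge p$ for $e=0$, and $\gamma\le p$ for $e=\infty$. The value $\gamma=p$ is admissible for every $V$.

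**Theorem C.** *Assume (1) near $e$, and let $\gamma$ be admissible at $e$. Let $q>1$ and $q\ge p\beta$. Put*

$$
t=\min\{p,q\},\qquad
\nu=\frac{p(N-1)-\gamma(p-1)}{p^2},\qquad
\delta=\alpha-\beta\gamma+N-\frac{(N-\gamma)t}{p}-\nu(q-t).
$$

*Suppose that $\delta>0$ if $e=0$, and that $\delta<0$ if $e=\infty$. Then*

$$
\mathcal R_e(q,R)\le CR^\delta\qquad\text{for all $R$ near $e$.}
$$

The idea is to replace $V$ by $U=V+r^{-\gamma}$, which the norm still controls. Since $r^\gamma U\ge1$, every exponent $\beta$ can be raised to the single value $t/p$.

Sections 2–4 contain the complete proofs of Theorems A, B and C. They give slightly more than [1]:

- $K\in L^1_{\rm loc}$ suffices, where [1] assumes $K\in L^s_{\rm loc}$ for some $s>1$.
- The endpoint $q=p\beta>1$ is allowed.
- The assumption $N\ge3$ in [1, Theorem 2.7] is not needed.

Section 5 is a supplement. It shows that the range and the rate in Theorem C are optimal, and that $\mathcal R_e=\mathcal S_e$.

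Throughout, $C$ and $c$ denote positive constants independent of the functions $u,h$ and of the variables $r,\rho,\ell,R$.

## 2. A radial bound

We use two textbook facts. The first is Hardy's inequality:

$$
\int_{\mathbb R^N} r^{-p}|h|^p\,dx\le\Big(\frac p{N-p}\Big)^p\int_{\mathbb R^N}|\nabla h|^p\,dx,
\qquad h\in D^{1,p}(\mathbb R^N).
$$

The second is that a radial $u\in D^{1,p}(\mathbb R^N)$ has a profile $u(r)$ that is locally absolutely continuous on $(0,\infty)$, with $|\nabla u|=|u'(r)|$ almost everywhere.

**Lemma.** *If $u\in D^{1,p}(\mathbb R^N)$ is radial and $0<\ell\le\rho$, then*

$$
|u(\rho)|^p\le C\,\ell^{p-1}\rho^{1-N}\int_{\rho<|x|<2\rho}\big(|\nabla u|^p+\ell^{-p}|u|^p\big)\,dx. \tag{3}
$$

*Proof.* Let $J=[\rho,\rho+\ell]$. Average the inequality $|u(\rho)|\le|u(s)|+\int_J|u'|$ over $s\in J$, and apply Hölder's inequality:

$$
|u(\rho)|^p\le\Big(\int_J\big(|u'|+\ell^{-1}|u|\big)\,ds\Big)^p
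\le(2\ell)^{p-1}\int_J\big(|u'|^p+\ell^{-p}|u|^p\big)\,ds .
$$

Now insert the factor $(s/\rho)^{N-1}\ge1$ and use polar coordinates. ∎

Taking $\ell=\rho$ and using Hardy's inequality gives the classical bound

$$
|u(\rho)|\le C\rho^{-(N-p)/p}\qquad(u\in\mathcal B,\ \rho>0). \tag{4}
$$

## 3. The explicit ranges

**Proof of Theorem C.** Put $U=V+r^{-\gamma}$. There is a fixed neighbourhood $E=E_e(R_0)$ of the end such that

$$
\int_E U|h|^p\,dx\le C\|h\|^p\qquad(h\in W). \tag{5}
$$

This follows from Hardy's inequality if $\gamma=p$, and from (2) otherwise.

Let $u\in\mathcal B$, and let $h\in W$ with $\|h\|\le1$. For $\rho$ near $e$, admissibility allows us to take $\ell=\rho^{\gamma/p}$ in (3). The shell $\{\rho<|x|<2\rho\}$ lies in $E$, and on it $\ell^{-p}=\rho^{-\gamma}\le2^{|\gamma|}U$. Hence (3) and (5) give

$$
|u(\rho)|\le C\rho^{-\nu}\qquad\text{for $\rho$ near $e$.} \tag{6}
$$

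Since $r^\gamma U\ge1$ and $0\le\beta\le t/p$,

$$
V^\beta\le r^{-\beta\gamma}(r^\gamma U)^\beta\le r^{-\beta\gamma}(r^\gamma U)^{t/p}.
$$

Insert this in (1), and bound $|u|^{q-t}$ by (6). Almost everywhere near $e$ we obtain

$$
\begin{aligned}
K|u|^{q-1}|h|
&\le C\,r^{\alpha-\beta\gamma+\gamma t/p-\nu(q-t)}\;U^{t/p}|u|^{t-1}|h|\\
&=C\,r^\delta\,\big(U|u|^p\big)^{\frac{t-1}p}\big(U|h|^p\big)^{\frac1p}\big(r^{-N}\big)^{\frac{p-t}p}\\
&\le C\,r^\delta\big(U|u|^p+U|h|^p+r^{-N}\big).
\end{aligned} \tag{7}
$$

The last step holds because the three exponents are nonnegative and sum to $1$.

Integrate (7) over $E_e(R)$. By the sign of $\delta$, we have $r^\delta\le R^\delta$ there, so by (5) the first two terms contribute at most $CR^\delta$. For the third term,

$$
\int_{E_e(R)}r^{\delta-N}\,dx=\frac{|\mathbb S^{N-1}|}{|\delta|}\,R^\delta .
$$

This proves the theorem. ∎

**Proof of Theorem B.** We only have to read off the sign of $\delta$. According as $t=q$ or $t=p$, the number $\delta$ equals

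$$
\delta_*=\alpha-\beta\gamma+N-\frac{(N-\gamma)q}p
\qquad\text{or}\qquad
\delta_{**}=\alpha+(1-\beta)\gamma-\nu(q-p).
$$

The number $\nu$ has the sign of $\hat\gamma-\gamma$. By the definitions of $q_*$ and $q_{**}$,

$$
\delta_*=\begin{cases}\frac{N-\gamma}p\,(q_*-q),&\gamma\ne N,\\[2pt] \alpha+(1-\beta)N,&\gamma=N,\end{cases}
\qquad
\delta_{**}=\begin{cases}\nu\,(q_{**}-q),&\gamma\ne\hat\gamma,\\[2pt] \alpha+(1-\beta)\gamma,&\gamma=\hat\gamma.\end{cases}
$$

Thus, in every row of (d), the two conditions say exactly that $\delta_*>0$ and $\delta_{**}>0$. The condition in (c) says that $\delta_*<0$ and $\delta_{**}<0$. For (a) and (b), take $\gamma=p$, which gives $\delta_*=\delta_{**}=\frac{N-p}p(q^*-q)$. In each case Theorem C applies, and $R^\delta\to0$ as $R\to e$. ∎

## 4. The embedding criterion

**Proof of Theorem A(i) and (ii).** Let $A=B_b\setminus B_a$ with $0<a<b<\infty$. On $[a,b]$, the profiles of the functions in $\mathcal B$ are uniformly bounded by (4). They are equicontinuous, because their derivatives are bounded in $L^p(a,b)$ and $p>1$. Since $\mu(A)<\infty$, the Arzelà–Ascoli theorem shows that $u\mapsto\mathbf 1_Au$ is a compact operator from $W_{\rm rad}$ into $L^{q_1}(\mu)$, and hence into $X$.

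Moreover $u-\mathbf 1_Au=\mathbf 1_{E_0(a)}u+\mathbf 1_{E_\infty(b)}u$, so

$$
\sup_{u\in\mathcal B}\|u-\mathbf 1_Au\|_X
\le\max\big\{\mathcal S_0(q_1,a)^{1/q_1},\ \mathcal S_\infty(q_2,b)^{1/q_2}\big\}.
$$

In case (i), the right side is finite for small $a$ and large $b$, so the embedding is bounded. In case (ii), it tends to $0$ as $a\to0$ and $b\to\infty$. The embedding is then a norm limit of compact operators, so it is compact. ∎

**Proof of Theorem A(iii).** Put $\Phi(z)=\min\{|z|^{q_1},|z|^{q_2}\}$ and $\omega(s)=(2s)^{q_1}+(2s)^{q_2}$. If $v=v_1+v_2$, then $|v|\le2\max\{|v_1|,|v_2|\}$, so $\Phi(v)\le|2v_1|^{q_1}+|2v_2|^{q_2}$. Integrating and taking the infimum over decompositions gives

$$
\int\Phi(v)\,d\mu\le\omega(\|v\|_X)\qquad(v\in X).
$$

Since $q_1\le q_2$, we have $|z|^{q_1}\le1+\Phi(z)$ for all $z$, and $|z|^{q_2}=\Phi(z)$ for $|z|\le1$. By (4), when $R$ is large, every $u\in\mathcal B$ satisfies $|u|\le1$ on $E_\infty(R)$. Writing $m_e(R)=\sup_{u\in\mathcal B}\|\mathbf 1_{E_e(R)}u\|_X$, we obtain

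$$
\mathcal S_0(q_1,R)\le\mu(B_R)+\omega(m_0(R)),
\qquad
\mathcal S_\infty(q_2,R)\le\omega(m_\infty(R)), \tag{8}
$$

where the second inequality holds for large $R$.

Multiplication by an indicator function does not increase the norm of $X$. So if the embedding is continuous, then $m_0$ and $m_\infty$ are bounded. As $\mu(B_1)<\infty$, (8) gives the converse of (i).

Suppose now that the embedding is compact. Given $\varepsilon>0$, choose a finite $\varepsilon$-net $w_1,\dots,w_n$ for $\mathcal B$ in $X$. Then

$$
m_e(R)\le\varepsilon+\max_j\|\mathbf 1_{E_e(R)}w_j\|_X .
$$

The maximum tends to $0$ as $R\to e$, by dominated convergence applied to the two summands of each $w_j$. Hence $m_e(R)\to0$. Also $\mu(B_R)\to0$ as $R\to0$, so (8) gives the converse of (ii). ∎

Theorems A and B are now proved in full.

## 5. Two supplements

**Proposition 1 (optimality).** *Fix $e$, $\alpha\in\mathbb R$, $\beta\in[0,1]$ and $q>1$. Fix $\gamma\ge p$ if $e=0$, or $\gamma\le p$ if $e=\infty$.*

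*(a) For $V=r^{-\gamma}$ and $K=r^{\alpha-\beta\gamma}$, one has $\mathcal S_e(q,R)\ge cR^\delta$ for $R$ near $e$.*

*(b) One has $\lim_{R\to e}\mathcal R_e(q,R)=0$ for all pairs $V,K$ satisfying (1) and (2) if and only if $q\ge p\beta$ and $\delta$ has the sign required in Theorem C.*

*Proof.* (a) Let $\rho=R/2$ if $e=0$, and $\rho=R$ if $e=\infty$. Let $L=\rho$ if $q\le p$, and $L=\rho^{\gamma/p}$ if $q>p$. For $R$ near $e$ we have $\rho^{\gamma/p}\le L\le\rho$.

Fix a nonzero $\varphi\in C_c^\infty(0,1)$ and put $u=\varphi((r-\rho)/L)$. This function is supported in $E_e(R)$. Since $L^{-p}\le\rho^{-\gamma}$,

$$
\|u\|^p\le C\rho^{N-1-\gamma}L,
\qquad
\int|u|^q\,d\mu\ge c\,\rho^{N-1+\alpha-\beta\gamma}L .
$$

Therefore

$$
\mathcal S_e(q,R)\ge c\,\rho^{\alpha-\beta\gamma+\gamma q/p}\,(\rho^{N-1}L)^{1-q/p}=c\,\rho^\delta .
$$

(b) Sufficiency is Theorem C, and the sign condition is necessary by (a). Suppose that $q<p\beta$, so that $t=q$. Take $V=r^{-\gamma'}$ and $K=r^\alpha V^\beta$, with $\gamma'>\gamma$ if $e=0$ and $\gamma'<\gamma$ if $e=\infty$. Then (1) and (2) hold. Part (a), applied with $\gamma'$, gives a lower bound with exponent

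$$
\alpha+N-Nq/p-\gamma'(\beta-q/p).
$$

For large $|\gamma'|$ this exponent has the wrong sign, so $\mathcal R_e(q,R)$ does not tend to $0$. ∎

In [1], the conditions on $\mathcal R_e$ are introduced as stronger versions of those on $\mathcal S_e$. They are in fact the same conditions.

**Proposition 2.** *For all $q>1$ and $R>0$, one has $\mathcal R_e(q,R)=\mathcal S_e(q,R)$.*

*Proof.* Let $u\in\mathcal B$, and let $h\in W$ with $\|h\|\le1$. Put $H(x)=\int_{O(N)}|h(Qx)|\,dQ$, using the Haar probability measure. Then $H$ is radial and $|\nabla H(x)|\le\int_{O(N)}|(\nabla h)(Qx)|\,dQ$ almost everywhere. Jensen's inequality gives $H\in\mathcal B$. By rotation invariance and Hölder's inequality,

$$
\int_{E_e(R)}|u|^{q-1}|h|\,d\mu=\int_{E_e(R)}|u|^{q-1}H\,d\mu\le\mathcal S_e(q,R).
$$

The reverse inequality follows by taking $h=u$. ∎

**Attribution.** The bounds (4) and (6) are radial estimates of the type proved in [8, 10]. The device of bounding surplus powers of $u$ pointwise also comes from those papers. Localising to a length determined by the potential is standard in the one-dimensional theory; see [11]. Trading powers of $V$ for powers of $r$ by means of (2) is an idea of [2, 3]. The simplification here comes from the weight $U$, the single choice $t=\min\{p,q\}$, and the resulting inequality (7).
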